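\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{claim*}{Claim}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\dom}{\mathrm{dom}}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\VV}{\mathrm{V}}
\newcommand{\HH}{\mathrm{H}(\kappa^+)}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\EV}{\mathrm{E}(\mu,\kappa)}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\res}{{\restriction}}

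\begin{document}

\title{Squares, promises, and the higher Souslin Hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Laver and Shelah used a weakly compact cardinal to obtain a model of $\CH$ without $\aleph_2$-Souslin trees. We show that the natural converse of their theorem is false: relative to an ineffable cardinal, it is consistent that $\CH$ holds, there are no $\aleph_2$-Souslin trees, and $\omega_2$ is not weakly compact in $\LL$. In particular, $\CH$ and $\square(\omega_2)$ do not imply the existence of an $\aleph_2$-Souslin tree. The result extends to successors of arbitrary uncountable regular cardinals. The proof introduces a way of iterating forcings with promises in which no cofinal branches through the relevant trees are needed.
\end{abstract}

\maketitle

\section{Introduction}

In G\"odel's constructible universe $\LL$, an uncountable regular cardinal $\kappa$ carries no $\kappa$-Souslin tree exactly when it is weakly compact. This theorem of Jensen \cite{Jensen} has shaped expectations about the \emph{$\kappa$-Souslin Hypothesis}, the assertion that there are no $\kappa$-Souslin trees, at small cardinals as well. Laver and Shelah \cite{LaverShelah} collapsed a weakly compact cardinal to obtain the $\aleph_2$-Souslin Hypothesis together with $\CH$. As Lambie-Hanson and Rinot report in \cite{LHRinot}, it has generally been believed that the weakly compact cardinal is needed.

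Several theorems point towards a converse, namely that $\omega_2$ is weakly compact in $\LL$ in every such model. Shelah and Stanley \cite{ShelahStanley1} proved that, if $2^\lambda=\lambda^+$ and there are no $\lambda^{++}$-Souslin trees, then $\lambda^{++}$ is inaccessible in $\LL$. For uncountable $\lambda$, this was improved to a Mahlo cardinal in \cite{LHRinot}. Rinot \cite{Rinot} reached weak compactness under the additional assumption $2^{\lambda^+}=\lambda^{++}$.

Weak compactness also follows if one asks that all $\aleph_2$-Aronszajn trees be special \cite{ShelahStanley2}. Indeed, by work of Jensen and Todor\v{c}evi\'{c} \cite[(1.10)]{Todorcevic}, the principle $\square(\kappa)$ holds at every uncountable regular $\kappa$ that is not weakly compact in $\LL$. Lambie-Hanson and L\"ucke \cite[Theorem 1.1]{LHLucke} showed that $\square(\kappa)$ yields a $\kappa$-Aronszajn tree with a $\lambda$-ascent path for every infinite regular $\lambda<\kappa$, and an $\aleph_2$-tree with an $\aleph_0$-ascent path is not special.

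Our main result shows that, for the Souslin Hypothesis itself, the converse fails.

\begin{theorem}\label{thm:main}
Let $\kappa$ be ineffable, and let $\mu<\kappa$ be an uncountable regular cardinal of $\LL$. Then there is an ordinal $\theta>\kappa$ such that $\LL_\theta$ is a model of $\ZFC$ in which some partial order adds no sequences of ordinals of length less than $\mu$ and forces the following statements:
\begin{enumerate}
\item $\mu^{<\mu}=\mu$ and $\kappa=\mu^+$.
\item There are no $\mu^+$-Souslin trees.
\item $\mu^+$ is not weakly compact in $\LL$.
\end{enumerate}
\end{theorem}

Taking $\mu=\lambda^+$, we see that the assumption $2^{\lambda^+}=\lambda^{++}$ cannot be removed from Rinot's theorem. Taking $\mu=\omega_1^{\LL}$ and using the results quoted above, we obtain the following corollary. Table \ref{table} compares it with the earlier results.

\begin{corollary}\label{cor:main}
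If the existence of an ineffable cardinal is consistent, then so is the conjunction of the following statements:
\begin{enumerate}
\item $\CH$ holds and there are no $\aleph_2$-Souslin trees.
\item $\omega_2$ is not weakly compact in $\LL$. In particular, $\square(\omega_2)$ holds and there is an $\aleph_2$-Aronszajn tree with an $\aleph_0$-ascent path. \qed
\end{enumerate}
\end{corollary}

\begin{table}[h]
\begin{tabular}{|l|c|}
\hline
Hypothesis & $\omega_2$ weakly compact in $\LL$ \\ \hline
All $\aleph_2$-Aronszajn trees are special & follows \cite{ShelahStanley2} \\ \hline
No $\aleph_2$-Aronszajn tree has an $\aleph_0$-ascent path & follows \cite{LHLucke} \\ \hline
$\CH$, $2^{\aleph_1}=\aleph_2$, no $\aleph_2$-Souslin trees & follows \cite{Rinot} \\ \hline
$\CH$, no $\aleph_2$-Souslin trees & does not follow \\ \hline
\end{tabular}
\medskip
\caption{Statements about $\aleph_2$-trees and weak compactness in $\LL$.}\label{table}
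\end{table}

An ineffable cardinal is stronger than a weakly compact one, so we do not lower the consistency strength of the Laver--Shelah theorem, and we do not determine that strength. What we show is that a weakly compact lower bound cannot come from $\omega_2$ itself being weakly compact in $\LL$, or from the failure of $\square(\omega_2)$.

In Section \ref{sec:links}, we isolate a property $\EV$ of an inaccessible cardinal and show that it can hold in $\LL$ at a cardinal that is not weakly compact. Theorem \ref{thm:main} then reduces to the following result.

\begin{theorem}\label{thm:forcing}
Let $\mu$ be an uncountable regular cardinal and let $\kappa>\mu$ be inaccessible. If $2^\kappa=\kappa^+$ and $\EV$ holds, then there is a complete Boolean algebra that satisfies the $\kappa^+$-chain condition, adds no sequences of ordinals of length less than $\mu$, and forces that $\mu^{<\mu}=\mu$, $\kappa=\mu^+$ and there are no $\kappa$-Souslin trees.
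\end{theorem}

Like Laver and Shelah, we add antichains by approximations of size less than $\mu$. Ascent paths are the obstacle to preserving $\kappa$ in this way. We therefore let conditions carry \emph{promises} to stay away from certain chains, an idea that goes back to Shelah's method of specializing trees without adding reals \cite[Chapter V]{Shelah}. The chains that have to be avoided exist only in proper initial segments of the trees. For this reason, we first define the forcing locally, over elementary submodels of $\HH$ of size less than $\kappa$, where we allow every possible system of promises (Sections \ref{sec:schemes} and \ref{sec:products}). Closing an iteration off in this way is similar in spirit to Shelah's corrected iterations.

The heart of the proof is Section \ref{sec:towers}, which shows that the local forcings along two interleaved chains of submodels have a common generic object. Its splitting argument descends from the separation argument of \cite{LaverShelah}. In Section \ref{sec:consistency}, we deduce that all the local forcings describe a single Boolean algebra.

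\section{Trees and formulas}\label{sec:trees}

Throughout, $\mu$ is an uncountable regular cardinal and $\kappa>\mu$ is inaccessible in the ground model. A set or sequence is \emph{small} if it has cardinality less than $\mu$.

\begin{definition}
A \emph{node} is a pair $s=\langle\xi,i\rangle\in\kappa\times\mu$, and its \emph{height} is $\hgt(s)=\xi$. Let $\delta\leq\kappa$ be a limit ordinal.
\begin{enumerate}
\item A \emph{standard tree} of height $\delta$ is a tree with underlying set $\delta\times\mu$ whose $\xi$-th level is $\{\xi\}\times\mu$ for all $\xi<\delta$.
\item Such a tree is \emph{bushy} if each of its nodes has $\mu$-many immediate successors and has successors on all higher levels.
\item A set $K$ of nodes of height at least $\xi$ is \emph{$\xi$-thin} in the tree if, for every node $u$ of height $\xi$, the set $\{s\in K\mid u\leq s\}$ is a chain.
\end{enumerate}
\end{definition}

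\begin{fact}\label{fact:bushy}
In a model in which $\kappa=\mu^+$ and there is a $\kappa$-Souslin tree, there is a bushy standard $\kappa$-Souslin tree.
\end{fact}

\begin{proof}
Remove the nodes with at most $\mu$-many successors. By a theorem of Kurepa, a tree of height $\mu^+$ with small levels has a cofinal branch. Hence every remaining node has $\mu$-many successors on all sufficiently high levels. Now restrict the tree to a sufficiently sparse unbounded set of levels.
\end{proof}

The generic object will be a set of \emph{atoms}. For $0<\gamma<\kappa^+$, the atoms with \emph{coordinate} $\gamma$ are the pairs $\langle\gamma,s\rangle$ with $s$ a node. The atoms with coordinate $0$ are the pairs $\langle 0,\langle\xi,i,\zeta\rangle\rangle$ with $\zeta<\xi<\kappa$ and $i<\mu$. For a set $a$ of atoms, $a\res\gamma$ consists of its elements with coordinate less than $\gamma$. A \emph{trace} is a small set of atoms that contains, for each $\xi$ and $i$, at most one atom of the form $\langle 0,\langle\xi,i,\zeta\rangle\rangle$. Thus coordinate $0$ of a trace is a condition in the L\'evy collapse.

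Let $\calL\subseteq\HH$ be the set of propositional formulas built from the atoms using negations and disjunctions $\bigvee\Phi$ of sets $\Phi$ of size at most $\kappa$. Let $\calL_\gamma$ consist of the formulas whose atoms have coordinates less than $\gamma$. For a set $A$ of atoms, possibly in a generic extension, $A\models\varphi$ has the obvious meaning.

\begin{definition}
A \emph{view} is a model $X\prec\HH$, closed under small sequences, such that $\delta_X=X\cap\kappa$ is a cardinal, $\mu<\delta_X<\kappa$ and $|X|=\delta_X$. For $\varphi\in\calL\cap X$, we define $\varphi^X$ by leaving atoms unchanged and setting
\[
(\neg\varphi)^X=\neg\varphi^X,\qquad \Bigl(\bigvee\Phi\Bigr)^X=\bigvee\{\psi^X\mid\psi\in\Phi\cap X\}.
\]
\end{definition}

Given a family $\langle\varphi_{s,t}\mid s,t\in\kappa\times\mu\rangle$ of formulas, let $\sigma$ be the formula stating that the relation $\{\langle s,t\rangle\mid\varphi_{s,t}\}$ is transitive, increases heights, and gives each node exactly one predecessor of each smaller height. Let $\vartheta_{s,t}$ be $\varphi_{s,t}\vee\neg\sigma$ if $s=\langle\xi,i\rangle$ and $t=\langle\zeta,i\rangle$ with $\xi<\zeta$, and let it be $\varphi_{s,t}\wedge\sigma$ otherwise. We call a family $\vec\vartheta$ obtained in this way a \emph{tree code}. It defines a standard tree from every set of atoms, and so does its relativization to any view containing it.

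We fix a sequence $\tau=\langle\vec\vartheta^{\,\gamma}\mid 0<\gamma<\kappa^+\rangle$ of tree codes such that $\vec\vartheta^{\,\gamma}$ consists of formulas in $\calL_\gamma$. We write $T_\gamma(A)$ for the tree of height $\kappa$ that $\vec\vartheta^{\,\gamma}$ defines from $A$. If $\vec\vartheta^{\,\gamma}$ belongs to a view $X$, then $T^X_\gamma(A)$ is the tree of height $\delta_X$ defined by the formulas $(\vartheta^\gamma_{s,t})^X$.

\begin{definition}
A pair $(X,\beta)$ is a \emph{stage} if $X$ is a view, $\beta<\kappa^+$ and $\beta,\tau\res\beta\in X$. An \emph{$(X,\beta)$-trace} is a trace $a\subseteq X$ with $a=a\res\beta$. An \emph{$(X,\beta)$-formula} is a formula that is built from atoms in $X$ with coordinates less than $\beta$, using negations and disjunctions of size less than $\kappa$.
\end{definition}

Every $(X,\beta)$-trace is an element of $X$. If $\varphi\in\calL_\beta\cap X$, then $\varphi^X$ is an $(X,\beta)$-formula, but we will need other $(X,\beta)$-formulas as well.

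\section{Extending views}\label{sec:links}

In this section, we introduce the hypothesis of Theorem \ref{thm:forcing} and separate it from weak compactness.

\begin{definition}
Given views $X$ and $Y$, we write $X\lhd Y$ if there are
\begin{itemize}
\item a model $M_*\prec\HH$ of size less than $\kappa$ that is closed under small sequences and satisfies $X\cup\{X\}\subseteq M_*$, and
\item an elementary embedding $j:M_*\to\HH$ that fixes every element of $X$ and satisfies $j(X)=Y$.
\end{itemize}
In this case, we call the range of $j$ a \emph{link} from $X$ to $Y$.
\end{definition}

\begin{lemma}\label{lem:link}
Let $M$ be a link from $X$ to $Y$.
\begin{enumerate}
\item $M\prec\HH$ is closed under small sequences, $Y\in M$ and $M\cap Y=X$.
\item Every element of $M$ of size less than $\delta_Y$ is a subset of $M$.
\item If $E\in M$ is a subset of $Y$ and $p\in X$, then $\langle Y,E,p\rangle$ and $\langle X,E\cap X,p\rangle$ satisfy the same first-order formulas in $\HH$.
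\end{enumerate}
\end{lemma}

\begin{proof}
Statement (1) holds because $j(X)=Y$ and $j$ fixes $X\supseteq\mu$ pointwise. In (2), the cardinality of the set belongs to $M\cap Y=X$, so it is less than $\delta_X\subseteq M$. In (3), we have $E=j(E\cap X)$.
\end{proof}

\begin{definition}
$\EV$ asserts that there is a non-empty set $\calT$ of views such that, for all $X\in\calT$ and $p\in\HH$, there is $Y\in\calT$ with $X\lhd Y$ and $p\in Y$.
\end{definition}

Recall that, if $\kappa$ is ineffable and $B_\delta\subseteq\VV_\delta$ for all $\delta$ in a club $C\subseteq\kappa$, then there is a stationary $S\subseteq C$ with $B_\delta=B_{\delta'}\cap\VV_\delta$ for all $\delta<\delta'$ in $S$. Ineffable cardinals are weakly compact, and they remain ineffable in $\LL$.

\begin{theorem}\label{thm:ground}
Assume that $\VV=\LL$ and $\kappa$ is ineffable. Then there is $\theta>\kappa$ such that $\LL_\theta$ is a model of $\ZFC$ in which $\EV$ holds and $\kappa$ is not weakly compact.
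\end{theorem}

\begin{proof}
By weak compactness, there is an elementary embedding $k:P\to Q$ with critical point $\kappa$, where $P\ni\LL_\kappa$ and $Q$ are transitive models of size $\kappa$ that are closed under ${<}\kappa$-sequences. Then $\LL_{k(\kappa)}$ is a model of $\ZFC$ that is closed under ${<}\kappa$-sequences. Let $\theta$ be the least ordinal above $\kappa$ such that $N=\LL_\theta$ has these two properties, so $\theta<\kappa^+$. If $\kappa$ were weakly compact in $N$, then the same argument inside $N$ would produce a smaller such ordinal. It remains to verify $\EV$ in $N$.

Let $H=\HH^N$ and fix a bijection $e:\kappa\to H$. Let $C$ be a club of strong limit cardinals $\delta>\mu$ such that $X_\delta=e[\delta]\prec H$, $X_\delta\cap\kappa=\delta$, and $X_\delta$ contains all small sequences from $e[\xi]$ for every $\xi<\delta$. For $\delta\in C$, pick $M_\delta\prec H$ of size $\delta$ with $X_\delta\cup\{X_\delta\}\subseteq M_\delta$, closed under small sequences if $\delta$ is regular. Pick a surjection $e_\delta:\delta\to M_\delta$ with $e_\delta(1)=X_\delta$ and $e_\delta(2\cdot\xi)=e(\xi)$ for all $\xi<\delta$. Set
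\[
B_\delta=\{\langle\phi,\xi_0,\ldots,\xi_n\rangle\mid H\models\phi(e_\delta(\xi_0),\ldots,e_\delta(\xi_n))\},
\]
and let $S\subseteq C$ be given by ineffability.

If $\delta<\delta'$ are in $S$, then $j(e_\delta(\xi))=e_{\delta'}(\xi)$ defines an elementary embedding $j:M_\delta\to H$ that fixes $X_\delta$ pointwise and sends $X_\delta$ to $X_{\delta'}$. In particular, $j(\delta)=\delta'$. It follows that $\delta$ is regular, since $j$ would fix a singularizing map in $M_\delta$. All of these objects belong to $N$. So $X_\delta$ is a view in $N$ for every $\delta\in S$, and $X_\delta\lhd X_{\delta'}$ holds in $N$ for $\delta<\delta'$ in $S$.

Now work in $N$. Start with the set of all views, and repeatedly remove each $X$ for which there is $p\in H$ such that no remaining $Y$ satisfies $X\lhd Y$ and $p\in Y$. Take intersections at limit steps. By induction, no $X_\delta$ with $\delta\in S$ is ever removed. So the process stabilizes at a non-empty set $\calT\in N$, which witnesses $\EV$.
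\end{proof}

\section{Schemes}\label{sec:schemes}

We now axiomatize the local forcing notions. One should think of an iteration along $X\cap\beta$ that adds atoms together with arbitrary auxiliary information. The relation $v\leq_\gamma w$ says that $v$ extends $w$ only below coordinate $\gamma$. At coordinate $\gamma$, a condition may exclude a small union of thin sets, determined by the iteration below $\gamma$, but it has to accept all other atoms.

The following two definitions are made simultaneously, by recursion on $\beta$.

\begin{definition}\label{def:scheme}
Let $(X,\beta)$ be a stage. An \emph{$(X,\beta)$-scheme} is a structure in $\HH$ that consists of a set $\WW$ of size less than $\kappa$ and the following data:
\begin{itemize}
\item Preorders $\leq_\gamma$ on $\WW$ for $\gamma\in X\cap(\beta+1)$, increasing with $\gamma$. We write $\leq$ for $\leq_\beta$.
\item For each $w\in\WW$, an $(X,\beta)$-trace $\tr(w)$ and a small set $\pr(w)$ of \emph{promises}. Each promise $k$ has a \emph{base} $\xi_k<\delta_X$ and a \emph{support} $S_k\subseteq (X\cap\beta)\setminus\{0\}$ with $|S_k|\leq|\xi_k|+\mu$. An atom $\langle\gamma,s\rangle\in X$ is \emph{subject to $k$} if $\gamma\in S_k$ and $\hgt(s)\geq\xi_k$.
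\item For each $w\in\WW$ and $k\in\pr(w)$, two sets of atoms subject to $k$. We say that $w$ \emph{bans}, respectively \emph{clears}, these atoms \emph{for $k$}.
\end{itemize}
Traces, sets of promises, and sets of banned and cleared atoms are required to grow when a condition is extended in $\leq$. For a filter $G$, we write $A_G=\bigcup_{w\in G}\tr(w)$. The \emph{truncation} $\WW\res\gamma$ is obtained by keeping the set $\WW$ and the preorders up to $\leq_\gamma$, and forgetting all atoms and elements of supports from coordinate $\gamma$ on. We require the following, where $\gamma$ ranges over $X\cap(\beta+1)$ in (S1)--(S3) and over $X\cap\beta$ in (S4)--(S6):
\begin{enumerate}
\item[(S1)] If $v\leq_\gamma w$, then all atoms in $\tr(v)\setminus\tr(w)$ have coordinates less than $\gamma$, and $S_k\subseteq\gamma$ for all $k\in\pr(v)\setminus\pr(w)$.
\item[(S2)] Every small $\leq_\gamma$-decreasing sequence of limit length has a $\leq_\gamma$-lower bound whose trace and set of promises are the unions of those along the sequence.
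\item[(S3)] If $v\leq w$, then there is $u\leq_\gamma w$ such that $\tr(u)\res\gamma=\tr(v)\res\gamma$ and, for all $k\in\pr(w)$, every atom with coordinate $\gamma$ that $v$ bans for $k$ is banned by $u$ for $k$.
\item[(S4)] Let $z\subseteq X$ be a set of atoms with coordinate $\gamma$ such that $\tr(w)\cup z$ is a trace. If, for all $k\in\pr(w)$, the condition $w$ clears all elements of $z$ that are subject to $k$, then there is $v\leq_{\gamma+1}w$ with $\tr(v)=\tr(w)\cup z$.
\item[(S5)] Let $k\in\pr(w)$ and $\gamma\in S_k$, and let $G\ni w$ be generic for $\langle\WW,\leq_\gamma\rangle$. Then every atom $\langle\gamma,s\rangle$ subject to $k$ is banned or cleared for $k$ by some element of $G$, and the set of $s$ for which it is banned is $\xi_k$-thin in $T^X_\gamma(A_G)$.
\item[(S6)] $\WW\res\gamma$ is a full $(X,\gamma)$-scheme.
\end{enumerate}
\end{definition}

\begin{definition}\label{def:full}
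Let $(X,\beta)$ be a stage.
\begin{enumerate}
\item A set $E$ of $(X,\beta)$-traces is \emph{unavoidable from} a trace $a$ if, in every $(X,\beta)$-scheme, every condition with trace $a$ has an extension whose trace is in $E$.
\item An $(X,\beta)$-scheme $\WW$ is \emph{full} if, whenever $w\in\WW$ and $D$ is dense below $w$, the set $\{\tr(v)\mid v\in D,\ v\leq w\}$ is unavoidable from $\tr(w)$.
\item A full $(X,\beta)$-scheme is \emph{universal} if every $(X,\beta)$-trace is the trace of one of its conditions.
\end{enumerate}
\end{definition}

Since the sets of $(X,\beta)$-traces form a set of size less than $\kappa$, this recursion can be carried out in $\HH$. All of these notions are therefore first-order definable over $\HH$ from $X$, $\beta$, $\tau\res\beta$ and $\mu$, and Lemma \ref{lem:link}(3) applies to them.

If $\WW$ is an $(X,\beta)$-scheme and $\gamma$ is an arbitrary ordinal, then $\leq_\gamma$ denotes $\leq_{\gamma'}$, where $\gamma'$ is the least ordinal in $X$ with $\gamma'\geq\min\{\gamma,\beta\}$. Clauses (S1)--(S3) remain true with this convention. For an $(X,\beta)$-formula $\varphi$, we write $w\Vdash\varphi$ if $w$ forces $A_{\dot G}\models\varphi$ in $\langle\WW,\leq\rangle$. This relation is also definable over $\HH$. By (S2), if $w$ forces all atoms in a small set $b$, then $w$ has an extension whose trace contains $b$.

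\section{Products of schemes}\label{sec:products}

\subsection{The construction}

We will run many schemes side by side and require them to produce the same atoms. This is needed in two situations.

\begin{definition}
A \emph{tower} is a sequence $\langle X_n,M_n\mid n<\omega\rangle$ such that, for all $n$, $X_n$ is a view, $X_n\in X_{n+1}$, and $M_n$ is a link from $X_n$ to $X_{n+2}$.
\end{definition}

Fix either a single view $X_0$ or a tower, and an ordinal $\alpha$ such that $(X_0,\alpha)$ is a stage. In the first case, $n$ takes only the value $0$ below. Write $\delta_n=\delta_{X_n}$ and $\Lambda=\bigcup_nX_n\cap(\alpha+1)$. Note that $X_n\subseteq X_{n+1}$ in a tower.

Fix a list $\langle\WW_i\mid i\in I\rangle$ with $I\in\VV_\kappa$, where $\WW_i$ is an $(X_{n(i)},\ell(i))$-scheme and $\ell(i)\leq\alpha$. We require that each entry be repeated $\mu$ times, and that the following hold for all $n$ and all $\beta\in X_n\cap\Lambda$:
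\begin{enumerate}
\item[(a)] For every condition $v$ in an $(X_n,\beta)$-scheme, some $(X_n,\beta)$-scheme on the list has a condition $w$ with $\{\tr(w')\mid w'\leq w\}=\{\tr(v')\mid v'\leq v\}$.
\item[(b)] In the case of a tower, the list contains a universal $(X_n,\beta)$-scheme.
\end{enumerate}
Requirement (a) can be met because $\kappa$ is inaccessible. The schemes needed for (b) are provided by Proposition \ref{prop:forcing}(1), whose proof uses only the case of a single view. We may put any finitely many further schemes on the list.

In the case of a tower, we also have to protect the links. Let $0<\gamma\in X_m\cap\alpha$. A set of nodes is \emph{$M_m$-defined} from $A$ (at $\gamma$) if it equals $\{t\mid A\models\varphi_t\}$ for a sequence $\langle\varphi_t\mid t\in\delta_{m+2}\times\mu\rangle\in M_m$ of $(X_{m+2},\gamma)$-formulas. If $s$ is a node with $\delta_m\leq\hgt(s)<\delta_{m+2}$, then we say that the atom $\langle\gamma,s\rangle$ is \emph{guarded by $m$}. We let $\chi^m_{\gamma,s}$ be the $(X_{m+2},\gamma)$-formula stating that $s$ belongs to an $M_m$-defined set that is a chain in $T^{X_{m+2}}_\gamma(A)$.

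\begin{definition}\label{def:product}
For $\beta\in\Lambda$, the set $\XX_\beta$ consists of all pairs $x=\langle a,f\rangle$ with the following properties:
\begin{enumerate}
\item $a\subseteq\bigcup_nX_n$ is a trace and $a=a\res\beta$.
\item $f$ is a function on a small subset of $I$, and for all $i\in\dom(f)$, we have $f(i)\in\WW_i$ and $\tr(f(i))\res\beta=(a\cap X_{n(i)})\res\ell(i)$.
\item In the case of a tower, if $\langle\gamma,s\rangle\in a$ is guarded by $m$, then $x$ clears this atom for $m$.
\end{enumerate}
Here $x$ \emph{clears} (respectively \emph{bans}) the guarded atom $\langle\gamma,s\rangle$ for $m$ if there is $i\in\dom(f)$ such that $n(i)=m+2$, $\ell(i)=\gamma$, $\WW_i$ is full, and $f(i)$ forces $\neg\chi^m_{\gamma,s}$ (respectively $\chi^m_{\gamma,s}$).

For $\gamma\leq\beta$, we set $\langle a',f'\rangle\leq_\gamma\langle a,f\rangle$ if the following statements hold:
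\begin{itemize}
\item $a\subseteq a'$, and all atoms in $a'\setminus a$ have coordinates less than $\gamma$.
\item $\dom(f)\subseteq\dom(f')$, and $\ell(i)\leq\gamma$ for all $i\in\dom(f')\setminus\dom(f)$.
\item $f'(i)\leq_\gamma f(i)$ for all $i\in\dom(f)$.
\end{itemize}
We force with $\XX_\beta$ ordered by $\leq_\beta$. For a filter $G$ on $\XX_\beta$, we let $A_G$ be the union of the first components of its elements.
\end{definition}

We will often use the following observation without mention. If $\gamma<\beta$ are in $\Lambda$ and $x\in\XX_\beta$, then the map $\langle a,f\rangle\mapsto\langle a\res\gamma,f\rangle$ is an isomorphism from the $\leq_\gamma$-cone below $x$ onto the cone below the image of $x$ in $\XX_\gamma$. This follows from (S1).

In the case of a tower, consider the following statement about $\gamma\in\Lambda$. We will prove it in Section \ref{sec:towers}.
\begin{enumerate}
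\item[$(*)_\gamma$] Let $G$ be $\XX_\gamma$-generic, let $\gamma\in X_m$, and let $\langle\varphi_j\mid j\in J\rangle\in M_m$ be a sequence of fewer than $\kappa$ many $(X_{m+2},\gamma)$-formulas. If $A_G\models\varphi_j$ for some $j\in J$, then $A_G\models\varphi_j$ for some $j\in J\cap M_m$.
\end{enumerate}

\begin{lemma}\label{lem:agree}
Assume $(*)_\gamma$. Let $G$ be $\XX_\gamma$-generic, $A=A_G$ and $\gamma\in X_m$.
\begin{enumerate}
\item If $\varphi\in\calL_\gamma\cap X_m$ and $m\leq n$, then $A\models\varphi^{X_m}\leftrightarrow\varphi^{X_n}$. In particular, if $0<\gamma<\alpha$, then $T^{X_m}_\gamma(A)$ is an initial segment of $T^{X_n}_\gamma(A)$.
\item If $0<\gamma<\alpha$, then $\{s\mid A\models\chi^m_{\gamma,s}\}$ is $\delta_m$-thin in $T^{X_{m+2}}_\gamma(A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We use induction on $\varphi$, simultaneously for all $m$ and $n$. By the induction hypothesis, the only non-trivial point is to show that, if $\varphi=\bigvee\Phi$ and $A\models\psi^{X_n}$ for some $\psi\in\Phi\cap X_n$, then the same holds with $m$ in place of $n$. The induction hypothesis allows us to increase $n$, so we may assume that $n-m$ is even. If $n>m$, then the sequence $\langle\psi^{X_n}\mid\psi\in\Phi\cap X_n\rangle$ belongs to $M_{n-2}$. By $(*)_\gamma$, there is a witness $\psi$ in $M_{n-2}\cap X_n=X_{n-2}$, and $A\models\psi^{X_{n-2}}$ by the induction hypothesis. Repeating this step, we reach $m$.

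(2) Suppose that $s$ and $s'$ are incomparable, lie above a common node $u$ of height $\delta_m$, and belong to $M_m$-defined chains $C$ and $C'$, respectively. By $(*)_\gamma$, there are incomparable nodes $t\in C$ and $t'\in C'$ in $M_m\cap X_{m+2}=X_m$. Then $t<s$ and $t'<s'$, so both $t$ and $t'$ lie below $u$. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:product}
Let $\beta\in X_n\cap\Lambda$. In the case of a tower, assume $(*)_\gamma$ for all $\gamma\in\Lambda\cap\beta$.
\begin{enumerate}
\item $\XX_\beta$, with $\tr(\langle a,f\rangle)=a\cap X_n$, can be made into a full $(X_n,\beta)$-scheme.
\item Let $\langle a,f\rangle\in\XX_\beta$ and $i\in\dom(f)$, where $n(i)=n$, $\ell(i)\geq\beta$ and $\WW_i\res\beta$ is full. If $D$ is $\leq_\beta$-dense below $f(i)$, then there is $\langle a',f'\rangle\leq_\beta\langle a,f\rangle$ with $f'(i)\in D$.
\end{enumerate}
\end{lemma}

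In the situation of (2), an $\XX_\beta$-generic filter $G\ni\langle a,f\rangle$ therefore induces a generic filter for $\WW_i\res\beta$, whose set of atoms is $A_G\cap X_n$.

\begin{proof}
We argue by induction on $\beta$.

(1) A condition $x=\langle a,f\rangle$ has promises of two kinds.
\begin{itemize}
\item The pairs $\langle i,k\rangle$ with $i\in\dom(f)$, $k\in\pr(f(i))$ and $\xi_k<\delta_n$. Such a pair has base $\xi_k$ and support $S_k\cap X_n\cap\beta$. Atoms in $X_{n(i)}$ are banned or cleared as they are by $f(i)$ for $k$. All other atoms subject to the promise are cleared.
\item The numbers $m<n$. Such a number has base $\delta_m$ and support $(X_m\cap\beta)\setminus\{0\}$. Atoms guarded by $m$ are banned or cleared as in Definition \ref{def:product}. All other atoms subject to the promise are cleared.
\end{itemize}
The bounds on the supports hold, and (S1) and (S2) are checked in each component. Clause (S6) follows from the induction hypothesis.

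For (S3), let $\langle a',f'\rangle\leq_\beta\langle a,f\rangle$. Set $g(i)=f'(i)$ for all $i\in\dom(f')$ with $\ell(i)\leq\gamma$. For $i\in\dom(f)$ with $\ell(i)>\gamma$, obtain $g(i)\leq_\gamma f(i)$ from $f'(i)$ by (S3) in $\WW_i$. Discard the remaining indices. The atoms of $a$ are still cleared, and the components that ban or clear guarded atoms with coordinates at most $\gamma$ have been kept. So $\langle a\cup(a'\res\gamma),g\rangle$ is as required.

For (S4), apply (S4) to $f(i)$ and $z\cap X_{n(i)}$ for every $i\in\dom(f)$ with $\gamma\in X_{n(i)}\cap\ell(i)$. This is possible, since no atom in $z$ is subject to a promise whose base is at least $\delta_n$. If an atom in $z$ is guarded by $m$, then $m<n$, so the atom has been cleared for $m$. The result is therefore a condition.

For (S5), let $G\ni x$ be $\leq_\gamma$-generic. First consider a promise $\langle i,k\rangle$ whose support contains $\gamma$. Then $\gamma\in X_{n(i)}\cap\ell(i)$, so $\WW_i\res\gamma$ is full. By (2) at $\gamma$, the filter $G$ induces a generic filter for $\WW_i\res\gamma$. The conclusion now follows from (S5) in $\WW_i$, because the trees $T^{X_n}_\gamma(A_G)$ and $T^{X_{n(i)}}_\gamma(A_G)$ agree on their common levels by Lemma \ref{lem:agree}(1).

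Next consider a promise $m<n$ whose support contains $\gamma$. By (b), some condition in $G$ has a component in a universal $(X_{m+2},\gamma)$-scheme. Using (2) at $\gamma$ again, we see that a guarded atom $\langle\gamma,s\rangle$ is banned by an element of $G$ exactly if $A_G\models\chi^m_{\gamma,s}$, and that it is cleared otherwise. Now apply both parts of Lemma \ref{lem:agree}.

Finally, we verify fullness. Let $D$ be dense below $x$, and let $v$ be a condition in an $(X_n,\beta)$-scheme with $\tr(v)=\tr(x)$. Choose $w$ as in (a), and note that $\tr(w)=\tr(v)$. Add $w$ to $x$ at an unused index $i$, and extend the result to $x'=\langle a',f'\rangle\in D$. Then $\tr(x')=\tr(f'(i))$, which is the trace of an extension of $v$.

(2) The conditions that do not use the index $i$ form a structure isomorphic to $\XX_\beta$, and hence an $(X_n,\beta)$-scheme. Deleting $i$ from $f$ gives such a condition, because Definition \ref{def:product}(3) only refers to indices $i'$ with $\ell(i')<\beta$. Since $\WW_i\res\beta$ is full, this condition has an extension with the same trace as some $w\leq_\beta f(i)$ in $D$. Put $w$ back at the index $i$.
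\end{proof}

\subsection{The local forcing relation}

The case of a single view shows that all full schemes for a given stage describe the same generic object. Call an $(X,\beta)$-formula \emph{valid} if it is forced by every condition in every full $(X,\beta)$-scheme.

\begin{proposition}\label{prop:forcing}
Let $(X,\beta)$ be a stage.
\begin{enumerate}
\item There is a universal $(X,\beta)$-scheme.
\item If two conditions in full $(X,\beta)$-schemes have the same trace, then they do not force contradictory $(X,\beta)$-formulas.
\item If $\WW$ is an $(X,\beta)$-scheme, $\gamma\in X\cap\beta$ and $\varphi$ is an $(X,\gamma)$-formula, then a condition forces $\varphi$ in $\WW$ if and only if it forces $\varphi$ in $\WW\res\gamma$.
\item If $\WW$ is a full $(X,\beta)$-scheme, then there are $(X,\beta)$-formulas $[w]$ for $w\in\WW$ such that $w\Vdash[w]$, and $[w]\to\varphi$ is valid whenever $w\Vdash\varphi$.
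\end{enumerate}
\end{proposition}

\begin{proof}
(1) Use $\XX_\beta$ for the single view $X$. Every pair $\langle a,\emptyset\rangle$ with $a$ an $(X,\beta)$-trace is a condition.

(2) Put both schemes on the list, and force with $\XX_\beta$ below a condition that has the two given conditions as components. By Lemma \ref{lem:product}(2), we obtain generic filters containing them that have the same set of atoms.

(3) Write $\Vdash_\gamma$ for forcing in $\WW\res\gamma$. We first show that $w\Vdash_\gamma\varphi$ and $v\leq w$ imply $v\Vdash_\gamma\varphi$. Otherwise, we may assume that $v\Vdash_\gamma\neg\varphi$. Then (S3) gives $u\leq_\gamma w$ with $\tr(u)\res\gamma=\tr(v)\res\gamma$, contradicting (2) for $\WW\res\gamma$.

Now let $G$ be $\WW$-generic. A $\leq_\gamma$-dense set is $\leq$-dense. Together with the previous paragraph, this shows by induction on $\varphi$ that $A_G\models\varphi$ if and only if $w\Vdash_\gamma\varphi$ for some $w\in G$. Applying this to $\varphi$ and to $\neg\varphi$ proves (3).

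(4) By (2), a formula is valid as soon as it is forced by all conditions of one universal scheme. Hence there is a set $\Gamma$ of fewer than $\kappa$ many $(X,\beta)$-formulas such that every $(X,\beta)$-formula is validly equivalent to an element of $\Gamma$. Set $[w]=\bigwedge\{\varphi\in\Gamma\mid w\Vdash\varphi\}$.
\end{proof}

In view of (3), we no longer indicate the truncation in which a formula is forced.

\section{Towers}\label{sec:towers}

We keep the notation of Section \ref{sec:products} and now assume that we are given a tower.

\begin{theorem}\label{thm:tower}
The statement $(*)_\beta$ holds for all $\beta\in\Lambda$.
\end{theorem}

\begin{proof}
We prove this by induction on $\beta$, together with the following statement.
\begin{enumerate}
\item[$(\dagger)_\beta$] Let $\beta\in X_m$, let $\WW\in M_m$ be an $(X_{m+2},\beta)$-scheme, and let $w\in\WW\cap M_m$. If $\langle a,f\rangle\in\XX_\beta$ and $a\cap X_m=\tr(w)$, then there are $\langle a',f'\rangle\leq_\beta\langle a,f\rangle$ and $w'\leq w$ with $a'\cap X_{m+2}=\tr(w')$.
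\end{enumerate}
Assume that both statements hold below $\beta$. Fix $m$ with $\beta\in X_m$, and write $X=X_m$, $Y=X_{m+2}$ and $M=M_m$. By Lemma \ref{lem:product}, $\XX_\beta$ is both a full $(X,\beta)$-scheme and a full $(Y,\beta)$-scheme. For $x=\langle a,f\rangle$, we write $\tr(x)=a\cap Y$.

We start with $(\dagger)_\beta$. Fix $\WW\in M$. Call a pair $\langle x,w\rangle\in\XX_\beta\times(\WW\cap M)$ \emph{matched} if $\tr(x)\cap X=\tr(w)$. Since $M$ is closed under small sequences, the lower bounds given by (S2) for a small decreasing sequence of matched pairs can be chosen to be matched.

A \emph{task} of a matched pair $\langle x,w\rangle$ is a triple $\langle k,\gamma,s\rangle$ such that $k\in\pr(w)$ and $\langle\gamma,s\rangle\in\tr(x)\setminus X$ is subject to $k$. By Lemma \ref{lem:link}, we then have $k\in M$, $\xi_k<\delta_X$ and $\gamma\in S_k\subseteq X$. So $\hgt(s)\geq\delta_X$, and the atom $\langle\gamma,s\rangle$ is guarded by $m$. The pair \emph{settles} the task if there is a $(Y,\gamma)$-formula $\psi$ such that $x\Vdash\psi$ and every $v\leq w$ that bans $\langle\gamma,s\rangle$ for $k$ forces $\neg\psi$. A settled task stays settled when the pair is extended.

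\begin{claim*}
Every task of a matched pair is settled by some matched extension.
\end{claim*}

\begin{proof}[Proof of the Claim]
Let $\langle k,\gamma,s\rangle$ be a task of $\langle x,w\rangle$. Choose in $M$ an assignment $v\mapsto[v]$ as in Proposition \ref{prop:forcing}(4) for the full scheme $\WW\res\gamma$. For each node $t\in Y$, set
\[
\varphi_t=\bigvee\{[v]\mid v\leq_\gamma w\text{ and $v$ bans $\langle\gamma,t\rangle$ for $k$}\}.
\]
The sequence of these formulas belongs to $M$.

Every $v\leq w$ that bans $\langle\gamma,t\rangle$ for $k$ forces $\varphi_t$. Otherwise, we may assume that $v\Vdash\neg\varphi_t$. Then (S3) gives $v'\leq_\gamma w$ that bans this atom and has the same trace below $\gamma$ as $v$. Since $v'\Vdash\varphi_t$, this contradicts Proposition \ref{prop:forcing}(2).

By $(\dagger)_\gamma$, the conditions $x$ and $w$ have $\leq_\gamma$-extensions with the same trace below $\gamma$. So $x$ does not force $\neg[w]$, again by Proposition \ref{prop:forcing}(2). Let $G\ni x$ be generic for $\langle\XX_\beta,\leq_\gamma\rangle$ with $A_G\models[w]$. In the tree $T^Y_\gamma(A_G)$, let $u$ be the predecessor of $s$ of height $\xi_k$. Then $u\in X$, and hence the set
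\[
C=\{t\mid u\leq t\text{ and }A_G\models\varphi_t\}
\]
is $M$-defined.

\smallskip
\noindent\textbf{Case 1:} $C$ is a chain. The condition $x$ clears $\langle\gamma,s\rangle$ for $m$, so $A_G\models\neg\chi^m_{\gamma,s}$ by Lemma \ref{lem:product}(2). Thus $s\notin C$. Let $\psi$ be $\neg\varphi_s$, and let $w_0=w$.

\smallskip
\noindent\textbf{Case 2:} $C$ is not a chain. By $(*)_\gamma$, there are two incomparable nodes in $C\cap X$. One of them, say $t$, is not below $s$, and it is therefore incomparable with $s$. Since $A_G\models\varphi_t$, another application of $(*)_\gamma$ gives $w_0\leq_\gamma w$ in $M$ that bans $\langle\gamma,t\rangle$ for $k$ and satisfies $A_G\models[w_0]$. Let $\psi$ state that $s$ and $t$ are incomparable and both lie above $u$. By (S5), every $v\leq w_0$ that bans $\langle\gamma,s\rangle$ for $k$ forces $\neg\psi$.

\smallskip
In both cases, there is $x_0\leq_\gamma x$ that forces $\psi\wedge[w_0]$, and every matched extension of $\langle x_0,w_0\rangle$ settles the task. To find one, we construct in the ground model $\leq_\gamma$-decreasing sequences of conditions $x_n$ and $w_n\in M$ such that $x_n\Vdash[w_n]$ and
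\[
(\tr(x_n)\cap X)\res\gamma\ \subseteq\ \tr(w_{n+1})\res\gamma\ \subseteq\ \tr(x_{n+1}).
\]
Given $x_n$ and $w_n$, let $b=(\tr(x_n)\cap X)\res\gamma\in M$. The set $D$ of all $v\leq_\gamma w_n$ such that $b\subseteq\tr(v)$ or $v\Vdash\neg\bigwedge b$ belongs to $M$ and is $\leq_\gamma$-dense below $w_n$. So $w_n$ forces $\bigvee_{v\in D}[v]$, and hence so does $x_n$. By $(*)_\gamma$, some $x_{n+1}\leq_\gamma x_n$ forces $[w_{n+1}]$ for some $w_{n+1}\in D\cap M$. Since $x_{n+1}\Vdash\bigwedge b$, we have $b\subseteq\tr(w_{n+1})$. Moreover, $x_{n+1}$ forces all atoms in $\tr(w_{n+1})\res\gamma$, so we may assume that its trace contains them.

The traces have not changed from coordinate $\gamma$ on, and $\tr(w_n)\subseteq M\cap Y=X$ for all $n$. So the lower bounds given by (S2), the second one chosen in $M$, form a matched pair.
\end{proof}

Each matched pair has a small set of tasks. By the Claim and (S2), we can settle all of them, one after another. After repeating this $\omega$ times, we obtain below any given matched pair a matched pair $\langle x^*,w^*\rangle$ that settles all of its own tasks. Here we use that the lower bounds in (S2) have no new atoms or promises.

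Let $Z\subseteq Y\cap\beta$ be the small set of coordinates of the atoms in $\tr(x^*)\setminus X$. We go through $Z$ in increasing order and extend both conditions, taking lower bounds as in (S2) at limit steps. The second condition is no longer required to lie in $M$. On reaching $\gamma\in Z$, we will have $x\leq_\gamma x^*$ and $w\leq_\gamma w^*$ with $\tr(x)\res\gamma=\tr(w)\res\gamma$.

Let $z$ be the set of atoms in $\tr(x^*)\setminus X$ with coordinate $\gamma$. By (S1), every promise of a $\leq_\gamma$-extension of $w^*$ whose support contains $\gamma$ belongs to $\pr(w^*)$. By (S5) and (S2), there is a $\leq_\gamma$-dense set of conditions below $w$ that, for each of these promises, ban or clear every atom of $z$ subject to it. Since $\WW\res\gamma$ is full, we find such a condition $w'\leq_\gamma w$ and some $x'\leq_\gamma x$ with $\tr(x')\res\gamma=\tr(w')\res\gamma$.

If $w'$ banned one of these atoms, then $x'$ and $w'$ would force contradictory $(Y,\gamma)$-formulas, because the corresponding task is settled. This is excluded by Proposition \ref{prop:forcing}(2). So all of the atoms are cleared, and (S4) gives $w''\leq_{\gamma+1}w'$ with $\tr(w'')=\tr(w')\cup z$. The traces of $x'$ and $w''$ agree below the next element of $Z$, and we can continue. At the end, the two traces are equal. This proves $(\dagger)_\beta$.

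We now prove $(*)_\beta$. Let $\langle\varphi_j\mid j\in J\rangle\in M$ be a sequence of fewer than $\kappa$ many $(Y,\beta)$-formulas, and suppose that $x\in\XX_\beta$ forces $\bigvee_j\varphi_j$. Pick a universal $(Y,\beta)$-scheme $\UU\in M$ and $w\in\UU\cap M$ with $\tr(w)=\tr(x)\cap X$. Let $D\in M$ be the set of all $v\leq w$ that force $\neg\bigvee_j\varphi_j$ or force some $\varphi_j$.

The set $E=\{\tr(v)\mid v\in D\}\in M$ is unavoidable from $\tr(w)$ for the stage $(Y,\beta)$. By Lemma \ref{lem:link}(3), $E\cap X$ is unavoidable from $\tr(w)$ for the stage $(X,\beta)$. Since $\XX_\beta$ is an $(X,\beta)$-scheme, there is $x'\leq x$ with $\tr(x')\cap X\in E$. By elementarity, this is the trace of some $v\in D\cap M$.

By $(\dagger)_\beta$, the conditions $x'$ and $v$ have extensions with the same trace. Proposition \ref{prop:forcing}(2) now shows that $v$ does not force $\neg\bigvee_j\varphi_j$. So $v$ forces $\varphi_j$ for some $j\in J\cap M$, and by the same proposition, some extension of $x'$ forces $\varphi_j$. By density, $(*)_\beta$ follows.
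\end{proof}

Together with Lemmas \ref{lem:agree} and \ref{lem:product}, this gives the form in which towers will be used.

\begin{corollary}\label{cor:tower}
For every $n$, $\XX_\alpha$ is a full $(X_n,\alpha)$-scheme. Moreover, the following statements hold for every $\XX_\alpha$-generic filter $G$:
\begin{enumerate}
\item If $m\leq n$ and $\varphi\in\calL_\alpha\cap X_m$, then $A_G\models\varphi^{X_m}\leftrightarrow\varphi^{X_n}$.
\item If $\langle a,f\rangle\in G$, $i\in\dom(f)$ and $\WW_i$ is full, then $A_G$ satisfies every $(X_{n(i)},\ell(i))$-formula forced by $f(i)$. \qed
\end{enumerate}
\end{corollary}

\section{Consistency results for trees}\label{sec:consistency}

Assume that $2^\kappa=\kappa^+$ and that $\calT$ witnesses $\EV$. There are $\kappa^+$-many tree codes, and each of them involves only boundedly many coordinates. We can therefore choose $\tau$ so that every tree code occurs in it. Note that any $X_0,X_1\in\calT$ with $X_0\in X_1$ are the first two views of a tower whose views belong to $\calT$.

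\subsection{The Boolean algebra}

A \emph{test} for a formula $\varphi\in\calL$ is a stage $(X,\beta)$ with $X\in\calT$ and $\varphi\in\calL_\beta\cap X$. We say that $\varphi$ is \emph{possible at} this test, \emph{with trace $a$}, if some condition with trace $a$ in a full $(X,\beta)$-scheme forces $\varphi^X$.

\begin{lemma}\label{lem:amalgam}
Let $a$ be a trace. For $\varepsilon<2$, let $(Y_\varepsilon,\beta_\varepsilon)$ be a test for $\varphi_\varepsilon$, and let $a_\varepsilon$ be the set of atoms in $a$ with coordinates in $Y_\varepsilon\cap\beta_\varepsilon$. If each $\varphi_\varepsilon$ is possible at $(Y_\varepsilon,\beta_\varepsilon)$ with trace $a_\varepsilon$, then $\varphi_0\wedge\varphi_1$ is possible at some test.
\end{lemma}

\begin{proof}
Pick $\alpha\geq\beta_0,\beta_1$ with $a=a\res\alpha$. Choose $X_0\in\calT$ with $Y_0\lhd X_0$ that contains $\alpha$, $\tau\res\alpha$ and $a$. Then choose $X_1\in\calT$ with $Y_1\lhd X_1$ and $X_0\in X_1$, and continue to a tower.

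By Lemma \ref{lem:link}(3), there is a condition $w_\varepsilon$ with trace $a_\varepsilon$ in a full $(X_\varepsilon,\beta_\varepsilon)$-scheme that forces $\varphi_\varepsilon^{X_\varepsilon}$. We may choose the scheme and the condition in a link from $Y_\varepsilon$ to $X_\varepsilon$. By Lemma \ref{lem:link}(2), the supports of all promises of $w_\varepsilon$ are then contained in $Y_\varepsilon$. The atoms in $(a\res\beta_\varepsilon)\setminus a_\varepsilon$ have coordinates outside of $Y_\varepsilon$. Using (S4), (S1) and (S2), we can add them in increasing order of their coordinates. So we may assume that $\tr(w_\varepsilon)=a\res\beta_\varepsilon$.

Put both schemes on the list. Since $a\subseteq X_0$, no atom in $a$ is guarded, so $a$ and the components $w_0$ and $w_1$ form a condition in $\XX_\alpha$. By Corollary \ref{cor:tower}, this condition forces $(\varphi_0\wedge\varphi_1)^{X_1}$. Hence $\varphi_0\wedge\varphi_1$ is possible at $(X_1,\alpha)$.
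\end{proof}

\begin{corollary}\label{cor:independent}
A formula that is possible at one test is possible at all of its tests.
\end{corollary}

\begin{proof}
Suppose that $\varphi$ is possible at $(Y_0,\beta_0)$ with trace $a$, but is not possible at the test $(Y_1,\beta_1)$. By Lemma \ref{lem:link}(3), the latter remains true if we replace $Y_1$ by a $\lhd$-extension in $\calT$. So we may assume that $a\in Y_1$. A universal scheme then shows that $\neg\varphi$ is possible at $(Y_1,\beta_1)$ with trace $a\res\beta_1$. By Lemma \ref{lem:amalgam}, $\varphi\wedge\neg\varphi$ is possible at some test, which is absurd.
\end{proof}

We may therefore simply call a formula \emph{possible}. Set $\varphi\preceq\psi$ if $\varphi\wedge\neg\psi$ is not possible. Equivalently, $\varphi^X\to\psi^X$ is valid at one, or at every, common test $(X,\beta)$. Any finitely many formulas have a common test. So the quotient $\BB$ of $\calL$ by the induced equivalence relation is a non-trivial Boolean algebra. We identify formulas with their classes.

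\begin{lemma}\label{lem:algebra}
$\BB$ is a complete Boolean algebra that satisfies the $\kappa^+$-chain condition. If $\Phi\subseteq\calL$ has size at most $\kappa$, then $\bigvee\Phi$ is the supremum of $\Phi$ in $\BB$.
\end{lemma}

\begin{proof}
If $\psi\in\Phi$, then a common test shows that $\psi\preceq\bigvee\Phi$. Suppose that $\psi\preceq\chi$ for all $\psi\in\Phi$, and let $(X,\beta)$ be a common test for $\bigvee\Phi$ and $\chi$. Then $\psi^X\to\chi^X$ is valid for all $\psi\in\Phi\cap X$, so $\bigvee\Phi\preceq\chi$.

It remains to prove the chain condition, which then implies completeness. For $\eta<\kappa^+$, let $\varphi_\eta$ be possible at $(Y_\eta,\beta_\eta)$ with trace $a_\eta$. Since $\kappa^{<\kappa}=\kappa$, we may assume that the sets $Y_\eta\cap\kappa^+$ form a $\Delta$-system and that all $a_\eta$ have the same atoms with coordinates in its root. The root contains $0$, so $a_0\cup a_1$ is a trace. By Lemma \ref{lem:amalgam}, $\varphi_0\wedge\varphi_1$ is possible.
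\end{proof}

It follows that, if $G$ is $\BB$-generic and $A$ is the set of atoms that belong to $G$, then $G=\{\varphi\mid A\models\varphi\}$.

\subsection{Preservation of cardinals}

\begin{lemma}\label{lem:cardinals}
Forcing with $\BB$ adds no small sequences of ordinals and forces that $\kappa=\mu^+$ and $\mu^{<\mu}=\mu$.
\end{lemma}

\begin{proof}
Let $\varphi$ be possible and let $\langle\Phi_\eta\mid\eta<\nu\rangle$ be a small sequence of maximal antichains. Choose a test $(X,\beta)$ for $\varphi$ and all the formulas $\bigvee\Phi_\eta$, and a condition $w$ in a full $(X,\beta)$-scheme that forces $\varphi^X$. Each formula $(\bigvee\Phi_\eta)^X$ is valid. By (S2), there are $\psi_\eta\in\Phi_\eta\cap X$ such that one extension of $w$ forces all $\psi_\eta^X$. The formula $\varphi\wedge\bigwedge_\eta\psi_\eta$ belongs to $X$, and it is possible. This proves the first assertion.

Given $\zeta<\xi<\kappa$, the formula $\bigvee_{i<\mu}\langle 0,\langle\xi,i,\zeta\rangle\rangle$ equals $1$ in $\BB$ by (S4). Moreover, the conjunction of two atoms that cannot occur in the same trace equals $0$. So the generic set of atoms codes a partial surjection from $\mu$ onto each $\xi<\kappa$. In particular, $\mu^{<\mu}=\mu$ holds in the extension.

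Finally, let $\dot g$ be a name for a function from $\mu$ to $\kappa$, and let $\varphi$ be possible. Let the formula $\varphi_{i,\zeta}$ be the Boolean value of $\dot g(i)=\zeta$. Choose a test $(X_0,\alpha)$ for $\varphi$ such that the family of these formulas belongs to $X_0$ and consists of elements of $\calL_\alpha$. Continue $X_0$ to a tower in $\calT$. Let $w$ be a condition in a full $(X_0,\alpha)$-scheme that forces $\varphi^{X_0}$. Put this scheme on the list, and let $G$ be $\XX_\alpha$-generic below the condition given by $\tr(w)$ and the single component $w$.

For each $i<\mu$, the formula $\bigvee_{\zeta<\delta_0}\varphi_{i,\zeta}^{X_0}$ is valid, so it holds in $A_G$. Let $\psi\in X_1$ be the formula
\[
\varphi\wedge\bigwedge_{i<\mu}\ \bigvee_{\zeta<\delta_0}\varphi_{i,\zeta}.
\]
By Corollary \ref{cor:tower}, we have $A_G\models\psi^{X_1}$. So $\psi$ is possible at $(X_1,\alpha)$. As an element of $\BB$, it extends $\varphi$ and forces that $\dot g$ is bounded by $\delta_0$. Hence $\kappa=\mu^+$ in the extension.
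\end{proof}

\subsection{Large antichains}

\begin{lemma}\label{lem:antichain}
Let $G$ be $\BB$-generic, let $A$ be its set of atoms, and let $0<\beta<\kappa^+$. If $T_\beta(A)$ is bushy, then $\{s\mid\langle\beta,s\rangle\in A\}$ has $\kappa$-many minimal elements in $T_\beta(A)$.
\end{lemma}

\begin{proof}
Let $\sigma\in\calL_\beta$ state that $T_\beta(A)$ is bushy. Fix $\xi<\kappa$. Let $\rho\in\calL_{\beta+1}$ state that the set in question has a minimal element of height greater than $\xi$. We have to show that $\sigma\wedge\neg\rho$ is not possible. Suppose otherwise. Then there are a test $(X,\beta+1)$ with $\xi\in X$, a full $(X,\beta+1)$-scheme $\WW$, and $w\in\WW$ that forces $\sigma^X\wedge\neg\rho^X$.

Set $Z=\{t\mid\langle\beta,t\rangle\in\tr(w)\}$, and let $G'\ni w$ be generic for $\WW\res\beta$. The tree $T^X_\beta(A_{G'})$ is bushy. Pick a node of height $0$ that is incomparable with all elements of $Z$. Above it, pick a node $u$ whose height exceeds $\xi$ and the bases of all promises of $w$. By (S5), for each promise of $w$, there is at most one immediate successor $s$ of $u$ such that $\langle\beta,s\rangle$ is banned in $G'$. So some immediate successor $s$ is not banned for any of them.

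By (S5) and (S2), there is $v\leq_\beta w$ that clears $\langle\beta,s\rangle$ for every promise of $w$ to which it is subject, and that forces that no element of $Z$ lies below $s$. By (S1) and (S4), there is $w'\leq v$ with $\tr(w')=\tr(v)\cup\{\langle\beta,s\rangle\}$.

We define an $(X,\beta+1)$-scheme $\WW^s$ that keeps $s$ minimal. Its conditions are the pairs $\langle y,F\rangle$ such that $y\in\WW\res\beta$ and $F\subseteq X$ is a small set of nodes, none of which lies below $s$, as forced by $y$. The remaining data are as follows:
\begin{itemize}
\item The trace of $\langle y,F\rangle$ is $(\tr(y)\res\beta)\cup(\{\beta\}\times F)$.
\item For $\gamma\leq\beta$, we set $\langle y',F'\rangle\leq_\gamma\langle y,F\rangle$ if $y'\leq_\gamma y$ and $F'=F$. We set $\langle y',F'\rangle\leq_{\beta+1}\langle y,F\rangle$ if $y'\leq_\beta y$ and $F'\supseteq F$.
\item The promises are those of $y$ in $\WW\res\beta$, with the same banned and cleared atoms, and one more promise with base $0$ and support $\{\beta\}$. For this promise, $\langle\beta,t\rangle$ is banned if $y$ forces $t<s$, and cleared if $y$ forces the opposite.
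\end{itemize}
The clauses of Definition \ref{def:scheme} are inherited from $\WW\res\beta$ below coordinate $\beta$. At coordinate $\beta$, (S5) holds because the predecessors of $s$ form a chain, (S6) holds because $\WW\res\beta$ is full, and the other clauses are immediate.

The pair $\langle w',Z\cup\{s\}\rangle$ is a condition in $\WW^s$ with the same trace as $w'$. Since $w'\Vdash\neg\rho^X$, there is a dense set of $w''\leq w'$ that force $t<s$ for some $t$ with $\langle\beta,t\rangle\in\tr(w'')$. Since $\WW$ is full, one such $w''$ has the same trace as a condition $\langle y,F\rangle$ in $\WW^s$. Then $t\in F$, so $y$ forces that $t$ is not below $s$. But $y$ and $w''$ have the same trace in $\WW\res\beta$, contradicting Proposition \ref{prop:forcing}(2).
\end{proof}

We can now prove the results stated in the Introduction.

\begin{proof}[Proof of Theorem \ref{thm:forcing}]
By Lemmas \ref{lem:algebra} and \ref{lem:cardinals}, it remains to show that there is no $\kappa$-Souslin tree in a $\BB$-generic extension $\VV[G]$. Suppose that there is one. By Fact \ref{fact:bushy}, there is a bushy standard $\kappa$-Souslin tree $T=\dot T^G$. Let the formula $\varphi_{s,t}$ be the Boolean value of $s<_{\dot T}t$. The tree code obtained from this family is $\vec\vartheta^{\,\beta}$ for some $\beta$. If $A$ is the set of atoms in $G$, then $T=T_\beta(A)$. By Lemma \ref{lem:antichain}, $T$ has an antichain of size $\kappa$, a contradiction.
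\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Theorem \ref{thm:ground} in $\LL$ to obtain $\LL_\theta$. In this model, $\kappa$ is inaccessible, $2^\kappa=\kappa^+$ and $\EV$ holds. So Theorem \ref{thm:forcing} applies there and gives statements (1) and (2). Forcing does not change the constructible universe, and $\kappa$ is not weakly compact in $\LL_\theta$. This gives statement (3).
\end{proof}

\end{document}
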